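\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bbQ{{\mathbb Q}}
\def\bbZ{{\mathbb Z}}
\def\bbP{{\mathbb P}}
\def\bbE{{\mathbb E}}
\def\fkm{{\mathfrak m}}
\def\cO{{\mathcal O}}

\title{SPLITTING DENSITIES OF $p$-ADIC POLYNOMIALS VIA BLOWING UP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that the density of polynomials over a local field with a given splitting type is a rational function of the size of the residue field. The proof rests on one observation: a Haar-random curve germ on a regular surface is still Haar-random after a blow-up. This yields a single recurrence that computes all the densities. No tameness hypothesis is needed.
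\end{abstract}
\maketitle

\section{Introduction}

Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG} asked how often a random polynomial over $\bbZ_p$ factors in a prescribed way. If $g$ has nonzero discriminant, then $\bbQ_p[x]/(g)$ is a product of fields $L_i$. The \emph{splitting type} of $g$ is the multiset $\sigma$ of the pairs $(e_i,f_i)$, where $e_i$ is the ramification index and $f_i$ the residue degree of $L_i$.

Let $\rho(\sigma;p)$ be the probability that a Haar-random polynomial of degree $n=\sum e_if_i$ has type $\sigma$. Let $\alpha(\sigma;p)$ be the same probability among monic polynomials, and $\beta(\sigma;p)$ among monic polynomials congruent to $x^n$ modulo $p$. For $n=2$, the values of $\rho$ on the split, inert and ramified types are
\begin{equation}\label{eq:quadratic}
\frac12,\qquad \frac{p^2-p+1}{2(p^2+p+1)},\qquad \frac{p}{p^2+p+1}.
\end{equation}

\begin{conj}[{\cite[Conjecture 1.2]{BCFG}}]\label{conj}
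Each of $\rho,\alpha,\beta$ is a rational function of $p$. The substitution $p\mapsto 1/p$ fixes $\rho$ and exchanges $\alpha$ and $\beta$.
\end{conj}

The main theorem of Yin \cite{Yin} is the rationality statement, over any $p$-adic base field, when $p$ divides none of the $e_i$. We give a short proof of it that does not use the condition on $p$ (Theorem \ref{thm:main}).

\subsection{Overview of proof}

Let $\cO$ be the ring of integers of the base field and $\pi$ a uniformizer. We view a polynomial as a curve on the surface $\bbP^1_\cO$, so that its irreducible factors are the branches of the curve along the special fibre. Suppose that a branch crosses a component $u=0$ of the fibre transversally, at a point where $\pi$ is a unit times $u^a$. Then its ramification index is $a$, and its residue degree is the degree of the point. If we are not in this position, we blow up.

For example, take $x^2-\pi$. The first blow-up puts $\pi=xy$ and turns the curve into $x-y$. The second puts $y=xz$, so that $\pi=x^2z$, and turns the curve into $1-z$. At $z=1$ we read off $e=2$ and $f=1$. The computation is the same when $p=2$.

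For a random polynomial, the proof has three steps.
\begin{enumerate}
\item Given the leading form of a random germ, its strict transforms at the points of the exceptional line are, up to units, independent random germs (Proposition \ref{prop:product}). The same argument reduces polynomials to germs.
\item In every local ring that occurs, $\pi$ is a unit times $u^av^b$ for local coordinates $u,v$. Recording the contact of the curve with the two axes gives a closed recurrence (Proposition \ref{prop:recurrence}).
\item The recurrence is triangular, except for one term that sums to a geometric series (Section \ref{sec:proof}).
\end{enumerate}

The proof in \cite{Yin} uses Caruso's Kac--Rice formula \cite{Caruso}, the classification of tame extensions, counts of Galois orbits of Teichm\"uller digits, and a parity argument to remove $\sqrt q$. None of these is needed here, and neither is resolution of singularities. We use only Haar measure and basic facts about local rings.

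\subsection{Previous work}

\subsubsection*{Splitting densities}
Rationality in the tame case is due to Del Corso and Dvornicich \cite{DD} and, independently, to Yin \cite{Yin}. Building on this, G, Wei and Yin \cite{GWY} proved the symmetry of $\rho$ for tame types by $p$-adic integration and Poincar\'e duality. The current version of \cite{GWY} reports that a companion paper \cite{Comp} proves rationality and symmetry at all primes, with a formal proof in Lean. We therefore claim no priority for the wild case. We know \cite{Comp} only from that report, and have not been able to compare its argument with ours.

Proposition \ref{prop:product} extends to blow-ups the measure-preserving Hensel lemma of \cite{BGMR} and \cite{BCFG}. Products like those in Corollary \ref{cor:densities} appear in these two papers. They, like \cite{Yin}, also close their recursions by rescaling the variable, which corresponds to our geometric series.

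\subsubsection*{Blow-ups}
Separating branches by repeated blow-ups is classical, and the Montes algorithm \cite{GMN} is an arithmetic relative of it. Over $\mathbb C$, Gorsky studied the motivic measure on plane curve germs \cite{Gor1}. He also used a blow-up, with auxiliary variables recording contact with the axes, to derive functional equations for integrals over spaces of arcs \cite{Gor2}. Our recurrence is of the same kind.

\section{Notation/Convention}

Let $K$ be a nonarchimedean local field of any characteristic, with ring of integers $\cO$, uniformizer $\pi$, and residue field of size $q$. Ramification indices and residue degrees are taken relative to $K$. Define $\rho(\sigma,K)$, $\alpha(\sigma,K)$ and $\beta(\sigma,K)$ as in the introduction, with $\cO$ and $\pi$ in place of $\bbZ_p$ and $p$.

Take indeterminates $t_{e,f}$ and put $t^\sigma=\prod_{(e,f)\in\sigma}t_{e,f}$. A function whose values are monomials is integrated one monomial at a time, giving a formal power series. A variable raised to the power $\infty$ is $0$, and $[T^n]$ extracts the coefficient of $T^n$. \emph{Uniform} refers to the Haar probability measure on a compact group or a coset. Points of $\bbP^1_k$ are closed points.

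A \emph{germ} is a complete regular local $\cO$-algebra $R$ of dimension $2$ with finite residue field $k$, together with generators $u,v$ of its maximal ideal $\fkm$ such that
\[
\pi=(\text{unit})\cdot u^av^b,\qquad a\ge1,\quad b\ge0 .
\]
We write $|k|=Q=q^d$ and call $(d,a,b)$ the \emph{signature} of $R$. We use the following standard facts \cite[\S14 and Theorem 17.10]{Mat}. The ring $R$ is a domain, its quotient by any element of $\fkm\setminus\fkm^2$ is a discrete valuation ring, and $\bigoplus_n\fkm^n/\fkm^{n+1}=k[U,V]$, where $U,V$ are the classes of $u,v$. In particular, $R$ is compact and $\fkm^n$ has index $Q^{n(n+1)/2}$.

For $g\in R$, let $i(g)$ and $j(g)$ be the valuations of $g$ in $R/uR$ and $R/vR$. Both are finite almost everywhere. Let $\mu_R$ be the additive Haar measure with $\mu_R(R^\times)=1$. Then
\begin{equation}\label{eq:mass}
\mu_R\{g: i(g)=r\}=Q^{-r}.
\end{equation}

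For a finite extension $L\subset\bar K$ of $K$, let $R(L)$ be the set of local $\cO$-algebra homomorphisms $z\colon R\to\cO_L$. A \emph{root} of $g\in R$ is such a $z$ with $z(g)=0$, and its field $K(z)$ is the smallest $L$ with $z\in R(L)$. Put
\[
t(g)=\prod_z t_{e(K(z)),\,f(K(z))},
\]
where $z$ runs over the roots of $g$ up to conjugacy over $K$. If the product is infinite, put $t(g)=0$. Multiplying $g$ by a unit does not change $t(g)$, $i(g)$ or $j(g)$.

The function $t$ is Borel. Indeed, $R(L)$ is compact and metrizable, so the set of $g$ with at least $N$ roots in $R(L)$ is $\sigma$-compact: it is the projection of a locally closed subset of $R\times R(L)^N$. There are countably many $L$, and these root counts determine $t(g)$ by inclusion--exclusion.

Our generating function is
\[
G_R(X,Y)=\int_R t(g)\,X^{i(g)}Y^{j(g)}\,d\mu_R(g).
\]
By \eqref{eq:mass}, we may substitute $Y=1$ in it.

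\section{Main Results}

\begin{theorem}\label{thm:main}
For every splitting type $\sigma$ there are rational functions $\rho_\sigma,\alpha_\sigma,\beta_\sigma$ with rational coefficients such that, for every local field $K$,
\[
\rho(\sigma,K)=\rho_\sigma(q),\qquad \alpha(\sigma,K)=\alpha_\sigma(q),\qquad \beta(\sigma,K)=\beta_\sigma(q).
\]
\end{theorem}

This contains both parts of \cite[Theorem 3.1]{Yin}: the densities depend on $K$ only through $q=p^{f(K/\bbQ_p)}$, and they are rational in $q$. Normalizing $\alpha$ and $\beta$ inside a larger space of polynomials only multiplies them by fixed rational functions of $q$.

In the rest of this section we reduce the theorem to a statement about the series $G_R$. We treat two situations at once. Each has a compact group $M=M_0\supset M_1\supset\cdots$, two rings called charts, and a map from $M$ to each chart. Fix $n\ge0$.

\smallskip
\noindent\textbf{(A) The projective line over $\cO$.} Here $k=\cO/\pi$ and $Q=q$. Let $M$ be the group of binary forms $g(U,V)$ of degree $n$ over $\cO$, identified with the polynomials $g(1,x)$. Put $M_\ell=\pi^\ell M$. The charts are $\cO[y]$ and $\cO[y']$, and $g$ maps to $g(1,y)$ and $g(y',1)$. In both charts put $w=\pi$.

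\smallskip
\noindent\textbf{(B) The blow-up of a germ $R$.} Put $M_\ell=\fkm^{n+\ell}$. The charts are $R[y]/(uy-v)$, with $w=u$, and $R[y']/(vy'-u)$, with $w=v$. Write $g\in M$ as a form of degree $n$ in $u,v$ with coefficients in $R$. It maps to $g/u^n$ and $g/v^n$.

\smallskip
In both cases, the charts modulo $w$ are the standard charts $k[y]$ and $k[y']$ of $\bbP^1_k$. Let $0$ be the point $y=0$ and $\infty$ the point $y'=0$. For $P\in\bbP^1_k$, let $R_P$ be the completion at $P$ of the first chart if $P\ne\infty$, and of the second if $P=\infty$. Let $g_P\in R_P$ be the image of $g\in M$.

Put $u_P=w$. Let $v_P$ be a lift of the irreducible polynomial defining $P$, with $v_0=y$ and $v_\infty=y'$. The ring $R_P$ has dimension $2$ and maximal ideal $(u_P,v_P)$, so it is regular. In case (A) it is a germ of signature $(\deg P,1,0)$. In case (B) we have $u^av^b=u^{a+b}y^b=v^{a+b}y'^{\,a}$, so $R_P$ is a germ of signature
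\begin{equation}\label{eq:signatures}
\begin{cases}
(d,\ a+b,\ a)& P=\infty,\\
(d,\ a+b,\ b)& P=0,\\
(d\deg P,\ a+b,\ 0)& P\neq0,\infty.
\end{cases}
\end{equation}

The quotient $M_\ell/M_{\ell+1}$ is the space of all binary forms over $k$ of degree $n$ in case (A), and of degree $n+\ell$ in case (B). If $h\in M_\ell$ has class $H$, then directly from the definitions
\begin{equation}\label{eq:graded}
h_P\in u_P^\ell R_P\qquad\text{and}\qquad h_P/u_P^{\ell}\equiv H(1,y)\pmod{u_P},
\end{equation}
with $H(y',1)$ in place of $H(1,y)$ when $P=\infty$. Write $\bar g$ for the class of $g$ in $M/M_1$. By \eqref{eq:graded}, $i(g_P)$ is the order of vanishing of $\bar g$ at $P$. So if $\bar g\ne0$, all but finitely many $g_P$ are units.

\begin{lemma}\label{lem:roots}
Suppose $\bar g\ne0$. In case \textup{(B)}, $\prod_P t(g_P)=t(g)$. In case \textup{(A)}, $\prod_Pt(g_P)=t^\sigma$ if $g(1,x)$ has degree $n$ and splitting type $\sigma$.
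\end{lemma}

\begin{proof}
In case (B), let $z\in R(L)$. Then $z(u)\neq0$, since $u$ divides $\pi$. If $|z(v)|\le|z(u)|$, extend $z$ to the first chart by $y\mapsto z(v)/z(u)$. Otherwise extend it to the second by $y'\mapsto z(u)/z(v)$. The preimage of the maximal ideal of $\cO_L$ is a point $P$, equal to $\infty$ exactly in the second case, and $z$ extends by continuity to $R_P$. Restriction to $R$ inverts this construction, so
\[
R(L)=\bigsqcup_P R_P(L).
\]
This bijection is natural in $L$, so it preserves $K(z)$ and conjugacy. It matches the roots of $g$ with those of the $g_P$, because $g=u_P^ng_P$ and $z(u_P)\ne0$.

In case (A), the same construction gives $\bbP^1(L)=\bigsqcup_PR_P(L)$. It matches the roots of the polynomial with those of the $g_P$, and conjugacy classes of roots correspond to irreducible factors.
\end{proof}

The following product formula is the heart of the paper. We prove it in Section \ref{sec:product}.

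\begin{prop}\label{prop:product}
For each $P$, let $\varphi_P$ be a Borel function on $R_P$ whose values are monomials or $0$. Assume that $\varphi_P$ is invariant under multiplication by units and that $\varphi_P(1)=1$. Let $dg$ be the uniform measure on $M$. Then, in both cases,
\[
\int_{\bar g\ne0}\prod_P\varphi_P(g_P)\,dg=(1-Q^{-1})\,[T^n]\prod_P\int_{R_P}\varphi_P(h)\,T^{\,i(h)\deg P}\,d\mu_{R_P}(h).
\]
\end{prop}

\begin{cor}\label{cor:densities}
With $R_P$ as in case \textup{(A)}, put $B_P=G_{R_P}(T^{\deg P},1)$. Summing over the types $\sigma$ of degree $n$, we have
\begin{gather*}
\sum_\sigma\rho(\sigma,K)\,t^\sigma=\frac{1-q^{-1}}{1-q^{-n-1}}\,[T^n]\prod_PB_P,\\
\sum_\sigma\alpha(\sigma,K)\,t^\sigma=[T^n]\prod_{P\ne\infty}B_P,\qquad
\sum_\sigma\beta(\sigma,K)\,t^\sigma=q^n\,[T^n]B_0 .
\end{gather*}
\end{cor}

\begin{proof}
Almost every $g$ has degree $n$ and nonzero discriminant. Dividing by a power of $\pi$ preserves the type, so to compute $\rho$ we may condition on $\bar g\ne0$. This event has probability $1-q^{-n-1}$. Now apply Lemma \ref{lem:roots} and Proposition \ref{prop:product} with every $\varphi_P=t$.

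For $\alpha$, replace $\varphi_\infty$ by the indicator function of the units. This selects the polynomials with unit leading coefficient. They have measure $1-q^{-1}$, and dividing by that coefficient gives a uniform monic polynomial. For $\beta$, make the same replacement at every $P\neq0$. This selects the monic polynomials congruent to $x^n$, which have probability $q^{-n}$.
\end{proof}

\section{Generating Functions and Recurrence Relations}

Let $R$ be a germ of signature $(d,a,b)$, and write
\[
c_R(r,s)=[X^rY^s]\,G_R(X,Y),\qquad c_R(r)=[X^r]\,G_R(X,1).
\]
We start with the base cases.

\begin{lemma}\label{lem:base}
We have $c_R(0)=c_R(0,0)=1$, and $c_R(r,0)=c_R(0,r)=0$ for $r>0$. If $b=0$, then $c_R(1)=Q^{-1}t_{a,d}$.
\end{lemma}

\begin{proof}
Each of the conditions $i(g)=0$ and $j(g)=0$ says that $g$ is a unit, and then $t(g)=1$. This proves the first sentence.

Suppose $b=0$ and $i(g)=1$. Then $\fkm=(u,g)$. So $R/gR$ is a complete discrete valuation ring with uniformizer $u$ and residue field $k$, in which $\pi$ has valuation $a$. It is therefore the ring of integers of a finite extension of $K$ with $e=a$ and $f=d$. The roots of $g$ are the $K$-embeddings of this field in $\bar K$, so $t(g)=t_{a,d}$. Now use \eqref{eq:mass}.
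\end{proof}

\begin{prop}\label{prop:recurrence}
With $R_P$ as in case \textup{(B)},
\begin{multline*}
G_R(X,Y)=\sum_{n\ge0}Q^{-n(n+1)/2}(XY)^n\\
\times[T^n]\Bigl(G_{R_\infty}(T,X)\,G_{R_0}(T,Y)\prod_{P\ne0,\infty}G_{R_P}(T^{\deg P},1)\Bigr).
\end{multline*}
\end{prop}

\begin{proof}
We compute the contribution of $g\in\fkm^n\setminus\fkm^{n+1}$. On $\fkm^n$, the measure $\mu_R$ is $(1-Q^{-1})^{-1}Q^{-n(n+1)/2}$ times the uniform measure.

Setting $y=0$ in the first chart gives $R_0/v_0R_0=R/vR$, a ring with uniformizer $u$. Since $g=u^ng_0$, it follows that $j(g)=n+j(g_0)$. The second chart gives $i(g)=n+j(g_\infty)$ in the same way. By Lemma \ref{lem:roots},
\[
t(g)X^{i(g)}Y^{j(g)}=(XY)^n\,X^{j(g_\infty)}\,Y^{j(g_0)}\prod_Pt(g_P).
\]
Apply Proposition \ref{prop:product} with $\varphi_\infty=tX^{j}$, $\varphi_0=tY^{j}$, and $\varphi_P=t$ for all other $P$.
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

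\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a series in the $t_{e,f}$ attached to germs \emph{universal} if each of its coefficients is the value at $q$ of a rational function over $\bbQ$ that depends on $K$ and $R$ only through the signature. We will show that
\begin{center}
$c_R(r,s)$ is universal when $b>0$, and $c_R(r)$ is universal when $b=0$.
\end{center}

Let $\sum_D$ denote a sum over the effective divisors $D=\sum n_PP$ of degree $n$ on $\bbP^1_k$. The \emph{shape} of $D$ consists of $n_0$, $n_\infty$, and the multiset of pairs $(\deg P,n_P)$ for the other points of its support. The number of points of each degree is a polynomial in $Q$, and hence so is the number of divisors of each shape. So a sum over $D$ is universal if its terms are products of universal series determined by the shape of $D$. In particular, the claim and Corollary \ref{cor:densities} imply the theorem.

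Extract coefficients in Proposition \ref{prop:recurrence}, first putting $Y=1$ if $b=0$. For $b>0$ we get
\begin{multline}\label{eq:two}
c_R(r,s)=\sum_{n\le\min(r,s)}Q^{-n(n+1)/2}\\
\times\sum_D c_{R_\infty}(n_\infty,r-n)\,c_{R_0}(n_0,s-n)\prod_{P\ne0,\infty}c_{R_P}(n_P),
\end{multline}
and for $b=0$ we get
\begin{equation}\label{eq:one}
c_R(r)=\sum_{n\le r}Q^{-n(n+1)/2}\sum_D c_{R_\infty}(n_\infty,r-n)\prod_{P\ne\infty}c_{R_P}(n_P).
\end{equation}
By \eqref{eq:signatures}, every factor on the right is of one of the two kinds in the claim. Say that $c_R(r,s)$ has size $r+s$ and that $c_R(r)$ has size $r$. We induct on the size $N$, for all signatures at once. Lemma \ref{lem:base} covers $N\le1$, so let $N\ge2$.

First take $c_R(r,s)$ with $r+s=N$. By Lemma \ref{lem:base} we may assume $r,s\ge1$. Since $n_P\le n$, every factor in \eqref{eq:two} has size at most $\max(r,s)<N$. So $c_R(r,s)$ is universal.

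Next take $c_R(N)$. In \eqref{eq:one}, the factor at $\infty$ has size at most $N$, so it is universal by the previous paragraph. The other factors have size less than $N$, unless $n=N$ and $D=NP$ for one of the $Q$ points $P\ne\infty$ of degree one. Hence
\[
c_R(N)=C+Q^{-N(N+1)/2}\sum_{P\ne\infty,\ \deg P=1}c_{R_P}(N),
\]
where $C$ is universal, and these $R_P$ have the same signature $(d,a,0)$ as $R$. Put $\lambda=Q^{1-N(N+1)/2}<1$ and fix a monomial. Let $\delta$ be the supremum of the absolute value of its coefficient in $c_R(N)-C/(1-\lambda)$, over all germs $R$ over $\cO$ of this signature. Then $\delta$ is finite by \eqref{eq:mass}, and the last display gives $\delta\le\lambda\delta$. So $\delta=0$, and $c_R(N)=C/(1-\lambda)$ is universal.
\end{proof}

\begin{example}
Let $R$ have signature $(1,1,0)$. Then \eqref{eq:two} gives $c_{R_\infty}(1,1)=(q-1)q^{-2}t_{2,1}$, and \eqref{eq:one} reads
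\[
c_R(2)=q^{-1}c_{R_\infty}(1,1)+q^{-3}\Bigl(q\,c_R(2)+\tbinom q2q^{-2}(t_{1,1}^2+t_{1,2})\Bigr).
\]
Therefore
\[
c_R(2)=\frac{t_{2,1}}{q(q+1)}+\frac{t_{1,1}^2+t_{1,2}}{2q^2(q+1)},
\]
and Corollary \ref{cor:densities} returns the three values \eqref{eq:quadratic}, for even and odd $q$ alike.
\end{example}

\section{Proof of Proposition \ref{prop:product}}\label{sec:product}

Fix $\gamma\in M$ with $\bar\gamma\ne0$, and let $\sum n_PP$ be the divisor of the form $\bar\gamma$. Put
\[
S=\prod_{n_P>0}R_P,\qquad w=(u_P)_P\in S.
\]
We view elements of $M$ in $S$ through the map $g\mapsto(g_P)_P$.

\begin{lemma}\label{lem:uniform}
Let $g$ be uniform in $\gamma+M_1$. Let $\varepsilon$ be independent of $g$ and uniform in the multiplicative group $1+wS$. Then $\varepsilon g$ is uniform in $\gamma+wS$.
\end{lemma}

\begin{proof}
The ring $S/(w,\gamma)$ has dimension $\sum n_P\deg P=n$ over $k$. The binary forms of any fixed degree at least $n$ map onto it, because the kernel consists of the multiples of $\bar\gamma$ and so has codimension $n$. By \eqref{eq:graded}, it follows that for every $\ell\ge1$,
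\begin{equation}\label{eq:span}
w^\ell S=M_\ell+w^\ell\gamma S+w^{\ell+1}S .
\end{equation}

We have $\varepsilon g-\gamma\in wS$. It suffices to show that $\bbE\,\chi(\varepsilon g-\gamma)=0$ for every nontrivial continuous character $\chi$ of $wS$. Choose $\ell\ge1$ such that $\chi$ is trivial on $w^{\ell+1}S$ but not on $w^\ell S$. By \eqref{eq:span}, there are $h\in M_\ell$ and $s\in S$ with $\chi(h+w^\ell\gamma s)\ne1$.

The pair $(g+h,\ \varepsilon(1+w^\ell s))$ has the same law as $(g,\varepsilon)$. Since $\varepsilon\equiv1$ and $g\equiv\gamma$ modulo $w$, and $h\in w^\ell S$, we have
\[
\varepsilon(1+w^\ell s)(g+h)\equiv\varepsilon g+h+w^\ell\gamma s\pmod{w^{\ell+1}S}.
\]
So $\bbE\,\chi(\varepsilon g-\gamma)$ is unchanged when multiplied by $\chi(h+w^\ell\gamma s)$, and it must vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
The functions $\varphi_P$ are invariant under units, and $g_P$ is a unit when $n_P=0$. So by Lemma \ref{lem:uniform}, the mean of $\prod_P\varphi_P(g_P)$ over $\gamma+M_1$ is the product of the means of the $\varphi_P$ over the cosets $\gamma_P+u_PR_P$.

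Since $R_P/u_PR_P$ is a discrete valuation ring, the units of $R_P$ permute transitively the cosets of $u_PR_P$ that make up $\{h:i(h)=n_P\}$. They also preserve Haar measure. So the mean of $\varphi_P$ over one such coset equals its mean over the whole set, which has measure $Q^{-n_P\deg P}$ by \eqref{eq:mass}. The product of the means is thus
\[
Q^{n}\prod_P\int_{i(h)=n_P}\varphi_P(h)\,d\mu_{R_P}(h).
\]
Each coset $\gamma+M_1$ has measure $Q^{-n-1}$, and each effective divisor of degree $n$ comes from exactly $Q-1$ forms $\bar\gamma$. Summing over the nonzero forms gives the proposition.
\end{proof}

\section{Future work}

We have not treated the symmetry in Conjecture \ref{conj}, for which see \cite{GWY,Comp}, or the large $q$ asymptotics of \cite{Yin}. It would be interesting to have short derivations of both from Proposition \ref{prop:recurrence}. One could also ask for a version of the recurrence with an extra variable for the discriminant, as in the two-variable series at the end of \cite{Yin}.

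\end{document}
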